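\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Maps}{\on{Maps}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\ad}{{\on{ad}}}
\newcommand{\conj}{\on{conj}}

\begin{document}

\title{Moduli of principal bundles on a maximal real curve}
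\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of vector bundles of coprime rank and degree on a maximal real curve are known to be
maximal, i.e., to attain the Smith--Thom bound. We show that this does not extend to principal bundles.

For a simple simply connected real group $G$, outside of five types of small rank, and a real curve of genus
at least $2$, we prove that the stack $\Bun_G$ is maximal if and only if the curve is maximal and $G$ is the split form of
$SL_n$ or $Sp_{2n}$. We also prove that, beyond an explicit genus, the projective moduli space of semistable $G$-bundles
on a maximal curve is not maximal for $E_6,E_7,E_8$, for $\Spin_n$ with $n=7$ or $n\geq 9$,
and for $SL_r$ with $r$ divisible by $4$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is the question?}

\sssec{}

Let $Y$ be an algebraic variety over $\BR$, and write $b(-)$ for the sum of the mod $2$ Betti numbers.
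Smith theory gives
\begin{equation} \label{e:Smith}
b(Y(\BR))\leq b(Y(\BC))-2\cdot \on{rk}(1+\conj),
\end{equation}
where $\conj$ denotes the action of complex conjugation on $H_*(Y(\BC),\BF_2)$; see \cite{AP}.

\medskip

One calls $Y$ \emph{maximal} if $b(Y(\BR))=b(Y(\BC))$. For a smooth projective curve $X$ of genus $g$, this means that
$X(\BR)$ consists of $g+1$ circles.

\sssec{}

Many varieties built from a maximal curve inherit its maximality. This is so for the Jacobian \cite{GH} and for the
symmetric powers \cite{Fr}.

\medskip

It is also so for the moduli spaces of vector bundles of coprime rank and degree. Their real Betti numbers were computed
in \cite{LS} and \cite{Ba}; see \cite{DN} for recent work on the corresponding stacks. Maximality was proved by
Liu and Schaffhauser \cite{LS} in rank $2$, and by Brugall\'e and Schaffhauser \cite{BS} in any rank. Fu \cite{Fu}
found a short proof, which applies to several other moduli problems.

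\sssec{}

These results raise the following question: \emph{for a semi-simple real group $G$, are the moduli of $G$-bundles
on a maximal curve maximal?} To our knowledge, it has not been answered outside of type $A$.

\medskip

There are two objects to which the question applies: the projective variety $M_G$ of semistable $G$-bundles,
and the stack $\Bun_G$ of all $G$-bundles.

\sssec{} \label{sss:def max}

For the latter we need a definition. By a theorem of Borel (see \cite{AP,Fr}), a variety $Y$ is maximal if and only if the map
$$H^*_{\BZ/2}(Y(\BC),\BF_2)\to H^*(Y(\BC),\BF_2)$$
is surjective. Accordingly, we will call an algebraic stack $\CY$, locally of finite type over $\BR$, \emph{maximal} if the same map,
which in algebraic terms is
$$H^*_{\text{\'et}}(\CY,\BF_2)\to H^*_{\text{\'et}}(\CY_\BC,\BF_2),$$
is surjective. (For a different extension of the Smith--Thom bound to stacks, see \cite{AGF}.)

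\medskip

Note that complex conjugation acts trivially on the mod $2$ cohomology of a maximal stack.

\ssec{The main results}

In both theorems, $G$ is an absolutely simple and simply connected group over $\BR$, not necessarily split.

\sssec{}

For the stack we obtain the following classification:

\begin{thm} \label{t:stack}
Let $X$ be a real curve of genus $g\geq 2$. Assume that $G$ is not of type $B_3$, $B_4$, $D_4$, $F_4$ or $G_2$. Then
$\Bun_G$ is maximal if and only if $X$ is maximal and $G$ is split of type $A$ or $C$.
\end{thm}

In particular, $\Bun_G$ is never maximal in genus $\geq 2$ when $G$ is a form of $E_6$, $E_7$, $E_8$, or of $\Spin_n$ with $n\geq 10$.

\sssec{}

For the projective moduli space, the failure reaches type $A$ as well. Let $h$ be the Coxeter number of $G$.

\begin{thm} \label{t:coarse}
Let $X$ be a maximal curve of genus $g$.

\smallskip

\noindent{\em(a)} Let $G$ be of one of the types
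$$A_{r-1}\ (4\mid r),\quad B_n\ (n\geq 3),\quad D_n\ (n\geq 5),\quad E_6,\quad E_7,\quad E_8.$$
If $2g>h+3$, then $M_G$ is not maximal.

\smallskip

\noindent{\em(b)} Let $G$ be of type $E_6$, $E_7$, $E_8$, or $D_n$ with $n\geq 5$, or $B_n$ with $n\geq 5$ not a power of $2$.
Then $M_G$ is not maximal for any $g\geq 4$, and
$$b(M_G(\BC))-b(M_G(\BR))\geq 2^{\lfloor g/2\rfloor-1}.$$
\end{thm}

For example, on a maximal curve of genus $\geq 4$, the moduli space of semistable vector bundles of rank $4$
with trivial determinant is not maximal.

\sssec{}

Here is the mechanism. On a maximal curve, conjugation preserves the ovals and reverses the loops that cross them.
Consider the unitary flat bundles whose holonomy along one oval equals their holonomy along a reversed loop on another handle.
Conjugation carries this locus to the one where the two holonomies are mutually \emph{inverse}.

\medskip

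Hence, maximality forces the graph of the inversion map of the compact form $U$ of $G$ to be homologous mod $2$ to the
diagonal, equivariantly for the adjoint action. Restricting to fixed points, in the manner of Borel and Quillen \cite{Qu},
we find that inversion must act trivially on the homology of the centralizer of every elementary abelian $2$-group.
This condition usually fails.

\medskip

For $\Bun_G$, the relevant $2$-groups lie in $U$. For $M_G$, they lie in the adjoint group, which has more of them.
This accounts for the difference between the two lists.

\sssec{}

Let us also say what is \emph{not} proved. We do not know whether $\Bun_G$ can be maximal for the five types excluded in
Theorem \ref{t:stack}; our obstruction vanishes for them, see Remark \ref{r:five}. We make no claim about $M_G$ for the groups and
genera not covered by Theorem \ref{t:coarse}.

\medskip

The ``if'' direction of Theorem \ref{t:stack} is an adaptation of the argument of \cite{Fu}, and rests on the generators of
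Atiyah and Bott \cite{AB}. The new content is the ``only if'' direction, and Theorem \ref{t:coarse}.

\ssec{Plan of the paper}

\sssec{}

In Sect.~\ref{s:inv} we attach an equivariant cohomology class $\delta$ to a compact group, and show that it is non-zero
in the cases we need. No curve appears in that section.

\sssec{}

In Sect.~\ref{s:flat} we show that $\delta$ obstructs the maximality of $\Bun_G$.

\medskip

In Sect.~\ref{s:coarse} we turn this obstruction into explicit cycles on $M_G$, and prove Theorem \ref{t:coarse}.

\sssec{}

In Sect.~\ref{s:AC} we treat non-maximal curves and the types $A$ and $C$, which completes the proof of Theorem \ref{t:stack}.

\ssec{Conventions and notation}

\sssec{}

Homology and cohomology are taken with coefficients in $\BF_2$, unless indicated otherwise. For a compact group $K$ acting on a
space $Y$, we write $Y_{hK}$ for the Borel construction and $H^*_K(Y)$ for its cohomology.

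\sssec{}

A real curve $X$ is smooth, projective and geometrically connected. We put $\Sigma=X(\BC)$, and let $\sigma:\Sigma\to\Sigma$ be
complex conjugation.

\sssec{} \label{sss:theta}

We choose a maximal compact subgroup $U\subset G(\BC)$ stable under complex conjugation, and let $\theta$ denote the resulting
automorphism of $U$. We write $\fu$ for the Lie algebra of $U$, and $U_\ad$ for the quotient of $U$ by its center.

\medskip

Let $\ell$ and $d$ denote the rank and the dimension of $U$, so that $d=\ell\cdot(h+1)$.

\medskip

The groups $U$ and $U_\ad$ act on the powers of $U$ by simultaneous conjugation.

\section{Inversion on a compact group} \label{s:inv}

This section compares the identity map of $U$ with the inversion map, in equivariant cohomology. The letter $K$ stands for either
$U$ or $U_\ad$.

\ssec{The obstruction class}

\sssec{}

The unit element of $U$ is fixed by $K$. Let
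$$\xi\in H^d_K(U)$$
be its equivariant class, i.e., the image of the Thom class in
$$H^d_K(U,U-\{1\})\simeq H^d_K(\fu,\fu-\{0\})\simeq \BF_2.$$
It is preserved by $\theta$, acting simultaneously on $U$ and on $K$.

\sssec{}

Consider the two $K$-equivariant submersions
$$m_\pm:U\times U\to U,\qquad m_\pm(x,y)=x^{-1}\cdot y^{\pm 1}.$$
Then $m_\pm^*(\xi)$ is the equivariant class of the submanifold
$$\Delta_\pm=\{(x,y)\mid x=y^{\pm1}\}.$$
We define
$$\delta_K:=m_+^*(\xi)+m_-^*(\xi)\in H^d_K(U\times U).$$

The class $\delta_U$ is the pullback of $\delta_{U_\ad}$. So if $\delta_U\neq 0$, then $\delta_{U_\ad}\neq 0$.

\sssec{}

The goal of this section is the following assertion:

\begin{prop} \label{p:nonvan} \hfill

\smallskip

\noindent{\em(a)} Let $U$ be $E_6$, $E_7$, $E_8$, or $\Spin(n)$ with $n\geq 10$ and $n-1$ not a power of $2$. Then the
non-equivariant classes $[\Delta_+],[\Delta_-]\in H^d(U\times U)$ are linearly independent.

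\smallskip

\noindent{\em(b)} We have $\delta_U\neq 0$ for $E_6$, $E_7$, $E_8$, and for $\Spin(n)$ with $n\geq 10$.

\smallskip

\noindent{\em(c)} We have $\delta_{U_\ad}\neq 0$ for the groups in {\em(b)}, for $\Spin(7)$ and $\Spin(9)$, and for $SU(r)$ with $4\mid r$.
\end{prop}

\ssec{Restriction to fixed points}

\sssec{} \label{sss:graphs}

Let $F$ be a compact Lie group, possibly disconnected. By Poincar\'e duality and the K\"unneth formula, the class of the graph
of a self-map of $F$ determines the induced map on $H_*(F)$.

\medskip

In particular, the classes $[\Delta_{F,+}],[\Delta_{F,-}]\in H^*(F\times F)$ of the graphs of the identity and of inversion are non-zero.
They are distinct as soon as inversion acts non-trivially on $H_*(F)$.

\begin{lem} \label{l:fixed}
Let $E\subset K$ be an elementary abelian $2$-group, and put $F=U^E$. If inversion acts non-trivially on $H_*(F)$,
then $\delta_K\neq 0$.

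\smallskip

This holds, in particular, if $\pi_0(F)$ has an element of order $4$.
\end{lem}

\begin{proof}

Write $\fu=\fu^E\oplus\fm$, where $\fm$ is a sum of non-trivial real characters of $E$. The Euler class $e(\fm)$ is a product of
non-zero linear forms in the polynomial ring $H^*(BE)$. Hence, it is non-zero.

\medskip

The Thom class of $\fu$ restricts to $\fu^E$ as the product of $e(\fm)$ and the Thom class of $\fu^E$. Therefore, the image of $\xi$ in
$$H^*_E(F)\simeq H^*(BE)\otimes H^*(F)$$
is $e(\fm)\otimes\xi_F$, where $\xi_F$ is the class of the point $1\in F$.

\medskip

The maps $m_\pm$ send $F\times F$ to $F$. So the image of $\delta_K$ in $H^*(BE)\otimes H^*(F\times F)$ is
$$e(\fm)\otimes\bigl([\Delta_{F,+}]+[\Delta_{F,-}]\bigr),$$
which is non-zero by Sect.~\ref{sss:graphs}.

\medskip

If $\pi_0(F)$ has an element of order $4$, then inversion acts non-trivially already on $H_0(F)$.

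\end{proof}

\ssec{Proof of Proposition \ref{p:nonvan}}

\sssec{}

For point (a) we use the following classical fact: \emph{for the groups listed in {\em(a)}, the Pontryagin ring $H_*(U,\BF_2)$ is not
commutative.}

\medskip

For $\Spin(10)$ this goes back to Borel \cite{Bo}. In general it is read off from the known coproduct on $H^*(U)$; see \cite{IKT,To}
and the survey \cite{Mi}. Namely, for $E_6$, $E_7$, $E_8$, the reduced coproduct of the generator $x_{15}$ contains $x_3^2\otimes x_9$,
but not $x_9\otimes x_3^2$. For $\Spin(n)$ with $2^k+2\leq n\leq 2^{k+1}$ and $k\geq 3$, the reduced coproduct of the extra generator in degree
$2^{k+1}-1$ contains $x_{2^k-2}\otimes x_{2^k+1}$, but not the transposed term.

\medskip

Inversion induces an anti-automorphism of the ring $H_*(U)$, so it cannot induce the identity. By Sect.~\ref{sss:graphs},
the classes $[\Delta_+]$ and $[\Delta_-]$ are non-zero and distinct. Over $\BF_2$, this means that they are linearly independent.

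\sssec{} \label{sss:Clifford}

For the remaining spin groups we work in the Clifford algebra. For $S\subset\{1,\dots,n\}$ of even cardinality, let $e_S\in\Spin(n)$ be the
product of the corresponding basis vectors. We have
$$e_S^2=(-1)^{|S|/2},\qquad e_S\cdot e_{S'}=(-1)^{|S\cap S'|}\cdot e_{S'}\cdot e_S.$$

Suppose that a family of even subsets separates the points of $\{1,\dots,n\}$. Then the centralizer in $\Spin(n)$ of the corresponding
elements $e_S$ is finite, since its image in $SO(n)$ consists of diagonal matrices.

\sssec{}

Let us prove (b). By (a), we can assume that $U=\Spin(2^k+1)$ with $k\geq 4$.

\medskip

Label the first $2^k$ basis vectors by the points of $\BF_2^k$. Consider the supports $S$ of the affine functions $\BF_2^k\to\BF_2$. They are closed
under symmetric difference, their cardinalities are divisible by $4$, and their pairwise intersections have even cardinality. So the elements $\pm e_S$ form
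an elementary abelian $2$-subgroup $E\subset U$. These subsets separate the $2^k+1$ indices, so $U^E$ is finite.

\medskip

Choose linearly independent vectors $v_1,\dots,v_4\in\BF_2^k$, and put
$$S_0=\{0,\,v_1,\,v_2,\,v_3,\,v_4,\,v_1+v_2+v_3+v_4\}.$$
Every affine function sums to zero over $S_0$, so $e_{S_0}\in U^E$. Since $|S_0|=6$, this element has order $4$, and Lemma \ref{l:fixed} applies.

\sssec{}

Let us prove (c). For the groups in (b) there is nothing left to do.

\medskip

Let $U=\Spin(n)$ with $n=7$ or $9$, and put $S_0=\{1,\dots,6\}$. Consider the even subsets $S$ for which $|S\cap S_0|$ is even.
They separate points, because the complement of $S_0$ does not have cardinality $2$. The images of the elements $e_S$ form an elementary abelian
$2$-subgroup $E\subset U_\ad=SO(n)$. By Sect.~\ref{sss:Clifford}, the group $U^E$ is finite, and it contains the element $e_{S_0}$ of order $4$.

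\medskip

Finally, let $U=SU(4m)$, acting on $\BC^m\otimes\BC^2\otimes\BC^2$. Let $Q\subset SU(2)$ be the quaternion group of order $8$.
The image $E$ of $Q\times Q$ in $U_\ad$ is isomorphic to $(\BZ/2)^4$. By Schur's lemma,
$$U^E=\{A\otimes 1\otimes 1\mid A\in U(m),\ \det(A)^4=1\}.$$
Hence $\pi_0(U^E)\simeq\BZ/4$, and Lemma \ref{l:fixed} applies again. \qed

\begin{rem} \label{r:five}
Suppose that $H^*(BU)$ is a polynomial ring. This is the case for $\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $F_4$ and $G_2$; see \cite{Mi}.

\medskip

Identify $(U\times U)_{hU}$ with $\Maps(S^1\vee S^1,BU)$. By the Leray--Hirsch theorem, its cohomology is generated by $H^*(BU)$ and by the
slant products of the polynomial generators with the two circles. Reversing a circle fixes all of these classes. Hence $\delta_U=0$.
\end{rem}

\section{Flat bundles on a maximal curve} \label{s:flat}

In this section and the next, $X$ is a maximal curve of genus $g\geq 2$. We will exhibit a family of flat bundles on which
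complex conjugation acts by an explicit formula, and use it to relate $\Bun_G$ to the class $\delta_U$.

\ssec{The fundamental group}

\sssec{}

Since $X$ is maximal, $\Sigma=P\cup\sigma(P)$, where $P$ is a planar surface whose boundary circles $C_0,\dots,C_g$ are the components of $X(\BR)$.

\medskip

Fix a base point on $C_0$, and let $\pi$ denote the corresponding fundamental group of $\Sigma$. For $j=1,\dots,g$, join the base point to
$C_j$ by an arc $\gamma_j$ in $P$, and put
$$\alpha_j=\gamma_j\cdot C_j\cdot\gamma_j^{-1},\qquad \beta_j=\gamma_j\cdot\sigma(\gamma_j)^{-1}.$$
We make the standard choice of arcs, so that the $\alpha_j$ freely generate $\pi_1(P)$ and $\alpha_1\cdots\alpha_g=C_0$.

\sssec{}

From the definitions,
\begin{equation} \label{e:sigma}
\sigma(\alpha_j)=\beta_j^{-1}\alpha_j\beta_j,\qquad \sigma(\beta_j)=\beta_j^{-1}.
\end{equation}

By van Kampen's theorem, $\pi$ is generated by the $\alpha_j$ and the $\beta_j$, with the single relation
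\begin{equation} \label{e:rel}
\alpha_1\cdots\alpha_g=(\beta_1^{-1}\alpha_1\beta_1)\cdots(\beta_g^{-1}\alpha_g\beta_g).
\end{equation}

\ssec{A family of representations}

\sssec{}

Put $R=\Hom(\pi,U)$. Each $\rho\in R$ gives rise to a flat $G$-bundle on $\Sigma$, which is semistable. The complex conjugate of this bundle is the flat bundle
attached to
$$\iota(\rho):=\theta\circ\rho\circ\sigma.$$

\sssec{} \label{sss:slice}

Define a map $s:U^g\to R$ by sending $(x_1,\dots,x_g)$ to the representation
$$(\alpha_j,\beta_j)\mapsto
\begin{cases}
(x_j,1) & \text{for $j$ odd,}\\
(1,x_j) & \text{for $j$ even.}
\end{cases}$$
The relation \eqref{e:rel} holds because the images of $\alpha_j$ and $\beta_j$ commute.

\medskip

The map $s$ is $U$-equivariant. It has a $U$-equivariant left inverse, namely,
$$\rho\mapsto(\rho(\alpha_1),\rho(\beta_2),\rho(\alpha_3),\rho(\beta_4),\dots).$$

\sssec{}

By \eqref{e:sigma}, the involution $\iota$ preserves the image of $s$. The induced involution of $U^g$, which we also denote by $\iota$, is
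\begin{equation} \label{e:iota}
\iota(x_1,x_2,x_3,x_4,\dots)=(\theta(x_1),\theta(x_2)^{-1},\theta(x_3),\theta(x_4)^{-1},\dots).
\end{equation}

Let us view $m_\pm$ as maps $U^g\to U$ that depend on the first two coordinates. Then $m_+\circ\iota=\theta\circ m_-$. Hence, in $H^d_K(U^g)$, we have
\begin{equation} \label{e:moved}
(1+\iota^*)\bigl(m_+^*(\xi)\bigr)=\on{pr}_{12}^*(\delta_K).
\end{equation}

Note that $\on{pr}_{12}^*$ is injective, since the projection $\on{pr}_{12}:U^g\to U\times U$ has an equivariant section.

\ssec{Application to the stack}

\sssec{} \label{sss:AB}

According to \cite[Sect.~2]{AB}, the homotopy type of $\Bun_G(\BC)$ is that of $\Maps(\Sigma,BU)$, with the universal bundle
classified by the evaluation map. Complex conjugation acts by $f\mapsto B\theta\circ f\circ\sigma$.

\begin{prop} \label{p:stack neg}
If $\delta_U\neq 0$, then complex conjugation acts non-trivially on $H^d(\Bun_G(\BC))$. In particular, $\Bun_G$ is not maximal.
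\end{prop}

\begin{proof}

Restriction to the loop $\alpha_1^{-1}\beta_2$ defines a map
$$\Maps(\Sigma,BU)\to\Maps(S^1,BU)\simeq U_{hU}.$$
Let $\eta\in H^d(\Bun_G(\BC))$ be the pullback of $\xi$.

\medskip

The flat bundles parameterized by $s$ define a map
$$\varphi:(U^g)_{hU}\to\Maps(\Sigma,BU),$$
which intertwines $\iota$ with complex conjugation, up to homotopy. The holonomy of $s(x_1,\dots,x_g)$ along $\alpha_1^{-1}\beta_2$ is
$x_1^{-1}x_2$. So $\varphi^*(\eta)=m_+^*(\xi)$.

\medskip

By \eqref{e:moved}, the class $\varphi^*(\eta)$ is not invariant. Hence, neither is $\eta$.

\end{proof}

\begin{rem}
The proof uses only semistable bundles. So the conclusion holds for every real open substack of $\Bun_G$ that contains the semistable locus.
\end{rem}

\section{The projective moduli space} \label{s:coarse}

This section proves Theorem \ref{t:coarse}. The class $\eta$ has no reason to descend to $M_G$. We will therefore replace it by a
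homology class, and detect that class on the locus where the action is free.

\medskip

From now on, $K=U_\ad$.

\ssec{Reduction to a free group}

\sssec{}

The theorem of Narasimhan--Seshadri and Ramanathan \cite{NS,Ra1,Ra2} says that the passage from a representation to its flat bundle is a homeomorphism
$$R/K\simeq M_G(\BC).$$
It intertwines $\iota$ with complex conjugation.

\sssec{}

By Sect.~\ref{sss:slice}, the orbit space $U^g/K$ is an $\iota$-stable retract of $R/K$. So $H_*(U^g/K)$ embeds into $H_*(M_G(\BC))$, compatibly
with the involutions. From \eqref{e:Smith} we obtain
\begin{equation} \label{e:deficiency}
b(M_G(\BC))-b(M_G(\BR))\geq 2\cdot\on{rk}\bigl(1+\iota_*\mid H_*(U^g/K)\bigr).
\end{equation}

\ssec{The non-free locus}

\sssec{}

Let $(U^m)^\circ\subset U^m$ denote the open subset on which $K$ acts freely. Its complement is a finite union of orbit type strata.

\begin{lem} \label{l:codim}
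Let $m\geq 2$.

\smallskip

\noindent{\em(a)} Each non-free stratum has codimension at least $2\ell(m-1)$ in $U^m$. In particular, $(U^m)^\circ\neq\emptyset$.

\smallskip

\noindent{\em(b)} Its image in $U^m/K$ has dimension at most $(m-1)d-\ell(2m-3)$.
\end{lem}

\begin{proof}

We first show that $\dim(\fu/\fu^k)\geq 2\ell$ for every $k\neq 1$ in $K$. Let $\fm\neq 0$ be the orthogonal complement of the subalgebra
$\fu^k$. Then $\fm+[\fm,\fm]$ is an ideal, and hence is all of $\fu$. So a maximal torus of $K$ containing $k$ acts faithfully on $\fm$.
This forces $\dim(\fm)\geq 2\ell$.

\medskip

Now let $x\in U^m$ have stabilizer $H\neq\{1\}$, with Lie algebra $\fh$. Put $c=\dim(\fu/\fu^H)\geq 2\ell$.

\medskip

As a representation of $H$, the tangent space to $U^m$ at $x$ is $\fu^{\oplus m}$, and the tangent space to the orbit is $\fu/\fh$.
Hence, the slice representation is
$$N\simeq\fu^{\oplus(m-1)}\oplus\fh.$$

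By the slice theorem, the stratum through $x$ has codimension $\dim(N/N^H)\geq(m-1)c$. This proves (a).

\medskip

The image of this stratum in $U^m/K$ has dimension
$$\dim(N^H)=(m-1)(d-c)+\dim(\fh^H).$$
The Lie algebra $\fh^H$ is abelian, so $\dim(\fh^H)\leq\ell$. This proves (b).

\end{proof}

\sssec{} \label{sss:fund}

The space $U^m/K$ is a compact polyhedron, and the image of the non-free locus is a subpolyhedron \cite{Il}. The complement of the latter is
the manifold $(U^m)^\circ/K$, of dimension $(m-1)d$.

\medskip

For $m\geq 3$, Lemma \ref{l:codim}(b) shows that this subpolyhedron has codimension at least $2$. Therefore, the Borel--Moore fundamental
class of $(U^m)^\circ/K$ extends uniquely to a class
$$[U^m/K]\in H_{(m-1)d}(U^m/K).$$

\ssec{Construction of cycles}

\sssec{}

Fix $k\geq 1$ such that $2k\leq g$ and $g-k\geq 3$. For a sequence of signs $\epsilon=(\epsilon_1,\dots,\epsilon_k)$, put
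$$D_\epsilon=\Delta_{\epsilon_1}\times\dots\times\Delta_{\epsilon_k}\times U^{g-2k}\subset U^g.$$

As a $K$-space, $D_\epsilon$ is isomorphic to $U^{g-k}$. By Sect.~\ref{sss:fund}, it defines a class
$$z_\epsilon:=[D_\epsilon/K]\in H_{(g-k-1)d}(U^g/K).$$

Formula \eqref{e:iota} shows that $\iota(D_\epsilon)=D_{-\epsilon}$. Hence,
\begin{equation} \label{e:swap}
\iota_*(z_\epsilon)=z_{-\epsilon}.
\end{equation}

\sssec{}

Restriction to the open manifold $(U^g)^\circ/K$, followed by Poincar\'e duality, gives a map
$$\on{res}:H_{(g-k-1)d}(U^g/K)\to H^{\on{BM}}_{(g-k-1)d}((U^g)^\circ/K)\simeq H^{kd}_K((U^g)^\circ).$$

By construction, $\on{res}(z_\epsilon)$ is the equivariant class of the closed submanifold $D_\epsilon\cap(U^g)^\circ$.

\ssec{Proof of Theorem \ref{t:coarse}}

\sssec{}

We begin with point (a). All the groups in question have $h\geq 4$, so $g\geq 4$, and we can take $k=1$. Then
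$\on{res}(z_++z_-)$ is the restriction of $\on{pr}_{12}^*(\delta_K)$ to $(U^g)^\circ$.

\medskip

The assumption $2g>h+3$ is equivalent to $2\ell(g-1)>d$. By Lemma \ref{l:codim}(a) and the Thom isomorphism, applied to one stratum at a time, the map
$$H^d_K(U^g)\to H^d_K((U^g)^\circ)$$
is injective.

\medskip

By Proposition \ref{p:nonvan}(c), we have $\delta_K\neq 0$. So $z_+\neq z_-$, and the assertion follows from \eqref{e:swap} and \eqref{e:deficiency}.

\sssec{}

For point (b), take $k=\lfloor g/2\rfloor-1$. Since $g\geq 4$, we have $k\geq 1$, $g-k\geq 3$ and $g-2k\geq 2$.

\medskip

By Lemma \ref{l:codim}(a), we can choose a point $y\in(U^{g-2k})^\circ$. The submanifold $U^{2k}\times\{y\}$ is contained in $(U^g)^\circ$, and it is
transversal to each $D_\epsilon$. Hence, the image of $\on{res}(z_\epsilon)$ in the non-equivariant cohomology of this submanifold is
$$[\Delta_{\epsilon_1}]\otimes\dots\otimes[\Delta_{\epsilon_k}]\in H^*(U\times U)^{\otimes k}.$$

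By Proposition \ref{p:nonvan}(a), these $2^k$ classes are linearly independent. So the same is true of the classes $z_\epsilon$.

\medskip

By \eqref{e:swap}, the rank of $1+\iota_*$ is at least $2^{k-1}$. We conclude by \eqref{e:deficiency}. \qed

\section{Completion of the classification} \label{s:AC}

Propositions \ref{p:nonvan}(b) and \ref{p:stack neg} prove Theorem \ref{t:stack} when $X$ is maximal and $G$ is not of type $A$ or $C$.
This section deals with the remaining cases.

\ssec{The curve must be maximal}

\begin{lem}
Let $g\geq 2$. If $\Bun_G$ is maximal, then so is $X$.
\end{lem}

\begin{proof}

The group $H^4(BU)$ is $\BF_2$. Pull back its generator to $\Maps(\Sigma,BU)\times\Sigma$. The slant product with this class is a map
\begin{equation} \label{e:slant}
H_1(\Sigma)\to H^3(\Bun_G(\BC)),
\end{equation}
compatible with complex conjugation.

\medskip

This map is injective. Indeed, given $0\neq\gamma\in H_1(\Sigma)$, choose a map $\Sigma\to S^1$ of odd degree on $\gamma$. It induces a map
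$$U\simeq\Omega BU\to\Maps(\Sigma,BU),$$
along which the image of $\gamma$ under \eqref{e:slant} pulls back to the generator of $H^3(U)$.

\medskip

Hence, $\sigma$ acts trivially on $H_1(\Sigma)$. By \cite{GH}, the rank of $1+\sigma$ on $H_1(\Sigma)$ is $g+1-n$ if $X(\BR)$ has $n>0$ components,
and is at least $g-1$ if $X(\BR)$ is empty. Since $g\geq 2$, we obtain that $n=g+1$.

\end{proof}

From now on, $X$ is maximal, and $G_\BC$ is either $SL_n$ or $Sp_{2n}$.

\ssec{Generators of the cohomology}

\sssec{} \label{sss:classes}

Let $\CV$ be the vector bundle on $(\Bun_G\times X)_\BC$ attached to the standard representation, and let $p$ be the projection to the
first factor. Consider the following classes in $H^*(\Bun_G(\BC))$:

\medskip

\noindent(i) the classes $p_*(c_i(\CV)\cup\gamma)$, for $\gamma\in H^*(\Sigma)$;

\medskip

\noindent(ii) the Chern classes of the perfect complex $Rp_*(\CV)$.

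\sssec{}

Restriction to the $1$-skeleton of $\Sigma$ gives a fibration
\begin{equation} \label{e:fibr}
\Omega U\to\Maps(\Sigma,BU)\to(U^{2g})_{hU}.
\end{equation}

The next lemma is a variant of \cite[Proposition 2.20]{AB}.

\begin{lem} \label{l:gen}
The map $H^*(\Bun_G(\BC))\to H^*(\Omega U)$ is surjective, and the ring $H^*(\Bun_G(\BC))$ is generated by the classes {\em(i)} and {\em(ii)}.
\end{lem}

\begin{proof}

The ring $H^*(BU)$ is polynomial on Chern classes of the standard representation, and their suspensions generate $H^*(U)$. By the
Leray--Hirsch theorem, the image of $H^*((U^{2g})_{hU})$ lies in the subring generated by the classes (i). Applying the Leray--Hirsch theorem
to \eqref{e:fibr}, we see that it suffices to show that the classes (ii) restrict to generators of $H^*(\Omega U)$.

\medskip

For $U=SU(n)$, this is shown in \cite[Sect.~2]{AB}. Namely, up to a trivial summand, the restriction of the index bundle $Rp_*(\CV)$ is classified by the Bott map
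$\Omega SU(n)\to BU(\infty)$, which is surjective in cohomology.

\medskip

For the compact symplectic group $U=Sp(n)$, consider the fibration
$$\Omega Sp(n)\to\Omega SU(2n)\to\Omega(SU(2n)/Sp(n)).$$
Both $Sp(n)$ and $SU(2n)/Sp(n)$ are simply connected, and their integral cohomology rings are exterior on generators of odd degree. So the cohomology
of their loop spaces lives in even degrees. The Serre spectral sequence therefore degenerates, and $H^*(\Omega SU(2n))\to H^*(\Omega Sp(n))$ is surjective.
This reduces us to the previous case.

\end{proof}

\ssec{The split forms}

\sssec{}

Let $G$ be split, so that $\CV$ is defined over $\BR$. We follow the method of \cite{Fu}. By Lemma \ref{l:gen}, in order to prove that $\Bun_G$ is maximal, it suffices
to lift the classes (i) and (ii) to $H^*_{\text{\'et}}(\Bun_G,\BF_2)$.

\sssec{}

A perfect complex over $\BR$ has Chern classes in \'etale cohomology with coefficients in $\mu_2^{\otimes i}\simeq\BF_2$. This provides lifts of the
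classes (ii), and also of $c_i(\CV)$.

\medskip

Since $X$ is maximal, every $\gamma\in H^*(\Sigma)$ lifts to $H^*_{\text{\'et}}(X,\BF_2)$. Integration along the smooth proper map $p$ commutes with base
change from $\BR$ to $\BC$. This provides lifts of the classes (i).

\ssec{The non-split forms}

It remains to show that if $\Bun_G$ is maximal, then $G$ is split.

\sssec{}

Choose a real point of $X$ and a real local coordinate $t$ at this point. Let $\Gr_G$ be the corresponding affine Grassmannian. It is an ind-scheme
over $\BR$, equipped with a map $\Gr_G\to\Bun_G$. On complex points, this map identifies up to homotopy with the inclusion of the fiber in \eqref{e:fibr};
see \cite[Chapter 8]{PS}.

\medskip

For a coweight $\lambda$ of $G_\BC$, let $\Gr^\lambda$ be the orbit of $t^\lambda$ under $G(\BC[\![t]\!])$. It is a finite union of Schubert cells.

\sssec{} \label{sss:Schubert}

Let $Y\subset\Gr_G(\BC)$ be a finite union of such orbits, closed and stable under conjugation. Then $Y$ is a real projective variety.

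\medskip

All Schubert cells have even real dimension. So $b(Y(\BC))$ is the number of cells in $Y$, and the map $H^*(\Gr_G(\BC))\to H^*(Y(\BC))$ is surjective.
By Lemma \ref{l:gen}, the map
$$H^*(\Bun_G(\BC))\to H^*(Y(\BC))$$
is surjective as well. Since $\Bun_G$ is maximal, the criterion of Sect.~\ref{sss:def max} shows that $Y$ is maximal.

\sssec{}

We claim that every $\Gr^\lambda$ has a real point. Let $O$ be the union of $\Gr^\lambda$ and its complex conjugate. Let $Y$ be the closure of $O$, and put $Y'=Y-O$.
Applying Sect.~\ref{sss:Schubert} to $Y$ and to $Y'$, we obtain
$$b(Y(\BR))=b(Y(\BC))>b(Y'(\BC))=b(Y'(\BR)).$$
So $O$ has a real point. Being fixed by conjugation, this point lies in $\Gr^\lambda$.

\sssec{}

The limit of this point under the loop rotation $t\mapsto at$, $a\to 0$, is a real point of $G(\BC)\cdot t^\lambda$. The latter variety is the conjugacy class of the
cocharacter $\lambda$. Thus, every cocharacter of $G_\BC$ is conjugate to one that is defined over $\BR$.

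\medskip

Let $S\subset G$ be a maximal split torus, and let $T\supset S$ be a maximal torus. Every real cocharacter can be conjugated into $S$. Hence,
the cocharacter lattice of $T_\BC$ is covered by the Weyl group translates of the cocharacter lattice of $S$.

\medskip

A lattice is not a finite union of sublattices of smaller rank. So $S=T$, and $G$ is split. This completes the proof of Theorem \ref{t:stack}. \qed

\begin{thebibliography}{AGF}

\bibitem[AP]{AP} C.~Allday and V.~Puppe, {\it Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem[AGF]{AGF} E.~Ambrosi and O.~de Gaay Fortman, {\it On the topology of real algebraic stacks}, arXiv:2504.02720.

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

\bibitem[Ba]{Ba} T.~Baird, {\it Moduli spaces of vector bundles over a real curve: $\BZ/2$-Betti numbers}, Canad. J. Math. {\bf 66} (2014), 961--992.

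\bibitem[Bo]{Bo} A.~Borel, {\it Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. {\bf 76} (1954), 273--342.

\bibitem[BS]{BS} E.~Brugall\'e and F.~Schaffhauser, {\it Maximality of moduli spaces of vector bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022); arXiv:2111.10959.

\bibitem[DN]{DN} L.~Dal Molin and F.~Neumann, {\it Cohomology of the moduli stacks of real vector bundles on type I real algebraic curves}, arXiv:2605.30298.

\bibitem[Fr]{Fr} M.~Franz, {\it Symmetric products of equivariantly formal spaces}, Canad. Math. Bull. {\bf 61} (2018), 272--281.

\bibitem[Fu]{Fu} L.~Fu, {\it Maximal real varieties from moduli constructions}, arXiv:2303.03368.

\bibitem[GH]{GH} B.~Gross and J.~Harris, {\it Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981), 157--182.

\bibitem[Il]{Il} S.~Illman, {\it The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. {\bf 262} (1983), 487--501.

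\bibitem[IKT]{IKT} K.~Ishitoya, A.~Kono and H.~Toda, {\it Hopf algebra structure of mod $2$ cohomology of simple Lie groups}, Publ. RIMS {\bf 12} (1976), 141--167.

\bibitem[LS]{LS} C.-C.~M.~Liu and F.~Schaffhauser, {\it The Yang--Mills equations over Klein surfaces}, J. Topol. {\bf 6} (2013), 569--643.

\bibitem[Mi]{Mi} M.~Mimura, {\it Homotopy theory of Lie groups}, in: Handbook of algebraic topology, North-Holland, 1995, 951--991.

\bibitem[NS]{NS} M.~S.~Narasimhan and C.~S.~Seshadri, {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. {\bf 82} (1965), 540--567.

\bibitem[PS]{PS} A.~Pressley and G.~Segal, {\it Loop groups}, Oxford University Press, 1986.

\bibitem[Qu]{Qu} D.~Quillen, {\it The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. {\bf 94} (1971), 549--602.

\bibitem[Ra1]{Ra1} A.~Ramanathan, {\it Stable principal bundles on a compact Riemann surface}, Math. Ann. {\bf 213} (1975), 129--152.

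\bibitem[Ra2]{Ra2} A.~Ramanathan, {\it Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. {\bf 106} (1996), 301--328 and 421--449.

\bibitem[To]{To} H.~Toda, {\it Cohomology of the classifying space of exceptional Lie groups}, in: Manifolds--Tokyo 1973, University of Tokyo Press, 1975, 265--271.

\end{thebibliography}

\end{document}
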